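\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DPr}{\mathrm{DPr}}
\newcommand{\pten}{\mathbin{\hat\otimes_\pi}}

\title[Renormings and the weak operator Daugavet property]
{On the weak operator Daugavet property, renormings and projective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a separable Banach space $D$ with the Daugavet property on which no equivalent norm has the weak operator Daugavet property. We show that $C[0,1]\oplus\ell^p$, $1\le p<\infty$, can be renormed to have the latter property exactly when $p\geq 2$. We also characterize the Banach spaces whose projective tensor product with every Daugavet space is a Daugavet space. The product $D\pten Y$ fails the Daugavet property for every infinite-dimensional $Y$ without a complemented copy of $\ell^1$, in particular for every renorming of $D$ or of $C[0,1]$.
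\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are real. A Banach space $X\neq\{0\}$ has the \emph{Daugavet property}, written $X\in\DPr$, if each rank-one operator $T$ on $X$ satisfies
\[
\|\Id+T\|=1+\|T\|.
\]
A \emph{slice} of $B_X$ is a nonempty set of the form $\{x\in B_X: x^*(x)>\alpha\}$ with $x^*\in X^*$ and $\alpha\in\R$. We work with the following description from \cite[Lemmas~2.1, 2.2 and~2.8]{KSSW}.

\begin{theorem}\label{thm:char}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X\in\DPr$.
\item Given $y\in S_X$ and $\eps>0$, every slice of $B_X$ contains some $x$ with $\|x+y\|>2-\eps$.
\item Given a finite-dimensional subspace $F\subset X$ and $\eps>0$, every slice of $B_X$ contains a slice $S'$ such that
\[
\|y+tx\|\geq(1-\eps)(\|y\|+|t|)\qquad(y\in F,\ x\in S',\ t\in\R).
\]
\end{enumerate}
\end{theorem}

Werner \cite[Section~6]{Werner} asked whether the Daugavet property passes to tensor products. One Daugavet factor is not enough \cite{KKW}, whereas the projective tensor product of two $L^1$-preduals with the Daugavet property has it again \cite{RTV}. Mart\'in and Rueda Zoca \cite{MRZ} introduced the weak operator Daugavet property (WODP, see Definition~\ref{def:wodp}). It implies the Daugavet property, it holds in $C[0,1]$ and $L^1[0,1]$, and it passes from two spaces to their projective tensor product.

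Hamad \cite{H1} showed that the WODP is strictly stronger than the Daugavet property. In \cite{H2} he then constructed Daugavet spaces whose injective, respectively projective, tensor squares fail the Daugavet property, and found Daugavet spaces of Lipschitz functions without the WODP. These results concern particular norms. They leave open the possibility that every Daugavet space acquires the WODP after a renorming. For the Daugavet property itself there is much freedom: a separable space has a Daugavet renorming as soon as it contains $C[0,1]$ \cite[Corollary~8.4.12]{KMRW}, or indeed any Daugavet space \cite[Corollary~1.2]{H3}.

Our main result separates the two properties isomorphically. We abbreviate the metric approximation property by MAP.

\begin{theorem}\label{thm:main}
There is a separable Banach space $D$ with the Daugavet property and the MAP for which the following hold.
\begin{enumerate}
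\item $D$ is not isomorphic to any Banach space with the WODP.
\item $D$ fails the WODP even if the operators in its definition may have norm $\lambda+\eps$, for any fixed $\lambda<3$. For $\lambda=3$ such operators exist in every Daugavet space.
\item $D\pten Y\notin\DPr$ whenever $Y$ is infinite-dimensional and contains no complemented copy of $\ell^1$. This applies to every $Y$ isomorphic to $D$ or to $C[0,1]$.
\item If $D\pten Y\in\DPr$, then $Z\pten Y\in\DPr$ for every $Z\in\DPr$, provided that $Y$ or $Z$ has the MAP.
\end{enumerate}
\end{theorem}

Part (1) strengthens the main theorem of \cite{H1}. By (3), the failure of the Daugavet property in a projective tensor square, first obtained in \cite{H2}, can persist under every renorming of one factor. It can also occur when one factor is $C[0,1]$, so the WODP of one Daugavet factor does not suffice. Part (4) says that, under the MAP, $D$ is the worst possible Daugavet factor.

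In Section~2 we prove (1) and (2). We also determine the separable reflexive spaces $E$ for which $C[0,1]\oplus E$ has a WODP renorming, and we find a hyperplane of $C[0,1]$ without the WODP. In Section~3 we characterize, with no approximation hypothesis, the spaces $Y$ such that $Z\pten Y\in\DPr$ for all $Z\in\DPr$, and we prove (3) and (4). Injective tensor products are not considered.

The classical results that we use without a reference can be found in \cite{AK}. Recall that $A$ is \emph{$1$-injective} if $A$-valued operators extend to arbitrary superspaces with the same norm. Biduals of $C(K)$-spaces and $\ell^\infty$-sums of $1$-injective spaces are $1$-injective, and every $1$-injective space is isometric to a $C(K)$-space.

\section{Weak operator Daugavet property}

We add a constant to the definition from \cite{MRZ}.

\begin{definition}\label{def:wodp}
Let $\lambda\geq1$. A Banach space $X$ has the \emph{WODP with constant $\lambda$} if for all $x_1,\dots,x_n\in X$, $x'\in B_X$, $\eps>0$ and every slice $S$ of $B_X$ there are $x\in S$ and an operator $T\colon X\to X$ with
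\begin{enumerate}
\item $\|T\|\leq\lambda+\eps$,
\item $\|Tx_i-x_i\|<\eps$ for $i=1,\dots,n$,
\item $\|Tx-x'\|<\eps$.
\end{enumerate}
The \emph{WODP} is the case $\lambda=1$.
\end{definition}

We first describe our examples. Given a Banach space $E\neq\{0\}$, let $K$ be $B_{E^*}$ with the weak$^*$ topology, regard $E$ as a subspace of $C(K)$, and put
\[
X_E:=\{f\in C([0,1],C(K)): f(0)\in E\}.
\]
Let $P\colon X_E\to E$ be the quotient map $Pf=f(0)$, and let $\iota\colon E\to X_E$ be the embedding as constant functions. The space $X_E$ is a rich subspace of $C([0,1]\times K)$ in the sense of Kadets and Popov \cite{KP}, so part (a) below is well known. Part (d) plays a role similar to that of the block decompositions in \cite[Section~5]{H2}.

\begin{lemma}\label{lem:XE}
The spaces $X_E$ have the following properties.
\begin{enumerate}
\item[(a)] $X_E\in\DPr$.
\item[(b)] If $E$ is separable, then $X_E$ is isomorphic to $C[0,1]\oplus E$.
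\item[(c)] If $E$ has the MAP, then so does $X_E$.
\item[(d)] There are a $1$-injective space $A$ and a contraction $j\colon X_E\to A$ such that every operator $\Phi\colon X_E\to Y^*$ into a dual space can be written as
\[
\Phi f=V(Pf,jf),\qquad\text{where } V\colon E\oplus_\infty A\to Y^*,\quad\|V\|\leq\|\Phi\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ belong to a slice $S$, let $\|g\|=1$ and let $\eps>0$. Choose an open interval $I\subset(0,1)$ on which $\|g(t)\|>1-\eps$. Choose continuous functions $\psi_1,\dots,\psi_m\colon[0,1]\to[0,1]$ with disjoint supports in $I$, each attaining the value $1$. The functions $h_k=(1-\psi_k)f+\psi_kg$ lie in $B_{X_E}$ and satisfy
\[
\|h_k+g\|>2-2\eps,\qquad\Big\|\frac1m\sum_{k=1}^mh_k-f\Big\|\leq\frac2m.
\]
For large $m$ their average lies in $S$, and hence so does some $h_k$.

(b) We have $X_E=\ker P\oplus\iota(E)$. The space $\ker P=C_0((0,1]\times K)$ is a hyperplane in the space of continuous functions on an uncountable compact metric space. By Milutin's theorem it is isomorphic to $C[0,1]$.

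(c) Put $\varphi_n(t)=\min(nt,1)$, and note that
\begin{equation}\label{eq:approx}
(1-\varphi_n)\iota Pf+\varphi_nf\longrightarrow f\qquad(f\in X_E).
\end{equation}
If $R$ and $R'$ are finite-rank contractions on $E$ and on $C([0,1]\times K)$, then $f\mapsto(1-\varphi_n)\iota RPf+\varphi_nR'f$ is a finite-rank contraction on $X_E$. By \eqref{eq:approx}, these operators approximate the identity on any finite set.

(d) Let $C$ be the space of bounded continuous functions on $(0,1]\times K$. Put $A=C^{**}$, and let $j\colon X_E\to C\subset A$ be the restriction map. For $e\in E$ and $a\in C$, the function $(1-\varphi_n)\iota e+\varphi_na$ belongs to $X_E$ and has norm at most $\max(\|e\|,\|a\|)$. Taking limits along a free ultrafilter, define
\[
V_0(e,a):=w^*\text{-}\lim_n\Phi\big((1-\varphi_n)\iota e+\varphi_na\big).
\]
Then $\|V_0\|\leq\|\Phi\|$, and $V_0(Pf,jf)=\Phi f$ by \eqref{eq:approx}. Let $V$ be the restriction of $V_0^{**}$ to $E\oplus_\infty A$, followed by the canonical projection $Y^{***}\to Y^*$.
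\end{proof}

Let $(G_n)$ enumerate the normed spaces $\R^d$, $d\in\mathbb N$, whose unit ball is a polytope with rational vertices. We define
\[
E_0:=\Big(\sum_nG_n\Big)_{\ell^2},\qquad D:=X_{E_0}.
\]
The space $E_0$ is separable and reflexive and has the MAP. Hence $D$ is a separable Daugavet space with the MAP, isomorphic to $C[0,1]\oplus E_0$.

Each $G=G_n$ is the range of a contractive coordinate projection $\Pi$ on $E_0$. Every vertex of $B_G$ is strongly exposed in $B_{E_0}$, because $\|e-\Pi e\|^2=\|e\|^2-\|\Pi e\|^2$. We will use that, for any $E$, any strongly exposed point $v$ of $B_E$ and any $\delta>0$,
\begin{equation}\label{eq:slice}
\{f\in B_{X_E}:\|Pf-v\|<\delta\}\ \text{ contains a slice of }B_{X_E}.
\end{equation}

The isomorphic obstruction comes from iterating the WODP. This device goes back to \cite[Section~5]{MRZ}.

\begin{lemma}\label{lem:iterate}
Let $Y$ have the WODP, let $S$ be a slice of $B_Y$, and let $y_1,\dots,y_n\in B_Y$ and $\eps>0$. Then there are $h_1,\dots,h_n\in S$ and an operator $T$ on $Y$ with $\|T\|\leq1+\eps$ and $\|Th_k-y_k\|<\eps$ for all $k$.
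\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose successively $h_k\in S$ and operators $T_k$ with $\|T_k\|\leq1+\eta$, $\|T_kh_k-y_k\|<\eta$ and
\[
\|T_kx-x\|<\eta\qquad\text{for }x\in\{y_1,\dots,y_n,h_1,\dots,h_{k-1}\}.
\]
Put $T=T_1T_2\cdots T_n$. Up to an error $\eta$ each, the factors $T_n,\dots,T_{k+1}$ fix $h_k$, the factor $T_k$ sends $h_k$ to $y_k$, and the factors $T_{k-1},\dots,T_1$ fix $y_k$. Thus $\|Th_k-y_k\|\leq n\eta(1+\eta)^n$ and $\|T\|\leq(1+\eta)^n$. Now take $\eta$ small.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $Y$ have the WODP, and let $W\subset Y$ be a closed subspace such that $Y/W$ has the Radon--Nikod\'ym property. Then $Y^*$ embeds isometrically into an ultrapower of $W^*$.
\end{theorem}

\begin{proof}
Let $q\colon Y\to Y/W$ be the quotient map. Fix a finite set $F=\{y_1,\dots,y_n\}\subset B_Y$ and $0<\eps<1$. Since $B_{Y/W}$ is dentable, there is a slice $S$ of $B_Y$ with $\operatorname{diam}q(S)<\eps$. Apply Lemma~\ref{lem:iterate} to the $2n$ vectors $\pm y_k$. We get $h_k^\pm\in S$ and $T=T_{F,\eps}$ with $\|T\|\leq1+\eps$ and $\|Th_k^\pm\mp y_k\|<\eps$.

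The vectors $v_k=(h_k^+-h_k^-)/2\in B_Y$ satisfy $\|qv_k\|<\eps$ and $\|Tv_k-y_k\|<\eps$. Choose $w_k\in W$ with $\|w_k-v_k\|<\eps$. Then $\|w_k\|\leq1+\eps$ and $\|Tw_k-y_k\|\leq3\eps$. Consequently, for $y^*\in S_{Y^*}$,
\[
\frac{\max_{y\in F}|y^*(y)|-3\eps}{1+\eps}\leq\big\|(T_{F,\eps}^*y^*)|_W\big\|\leq1+\eps.
\]
Both bounds tend to $1$ as $F$ increases and $\eps$ decreases. So, for an ultrafilter refining this order on the pairs $(F,\eps)$, the map $y^*\mapsto\big((T_{F,\eps}^*y^*)|_W\big)$ is an isometric embedding into the ultrapower.
\end{proof}

Ultrapowers of $L^1$-spaces are $L^1$-spaces \cite{Heinrich}. This already gives a very simple Daugavet space without the WODP.

\begin{corollary}
The hyperplane
\[
Y=\{f\in C[0,1]: f(0)+f(1/3)+f(2/3)+f(1)=0\}
\]
has the Daugavet property and fails the WODP.
\end{corollary}

\begin{proof}
The Daugavet property follows as in Lemma~\ref{lem:XE}(a), with $I$ avoiding the four points. Let $W$ consist of the functions vanishing at these points, so that $W^*$ is an $L^1$-space. The quotient $Y/W$ is isometric to $\{a\in\ell^\infty_4:\sum a_i=0\}$. Its unit ball is the octahedron whose vertices are the permutations of $(1,1,-1,-1)$, so $Y^*$ contains $\ell^\infty_3$ isometrically.

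If $Y$ had the WODP, then by Theorem~\ref{thm:obstruction} the space $\ell^\infty_3$ would satisfy Hlawka's inequality
\[
\|x+y\|+\|y+z\|+\|x+z\|\leq\|x\|+\|y\|+\|z\|+\|x+y+z\|,
\]
which holds in $\R$ and hence in every $L^1$-space. For the three permutations of $(1,1,-1)$ it reads $6\leq4$.
\end{proof}

We turn to renormings. By Lemma~\ref{lem:XE}, all the sums in the next theorem are isomorphic to Daugavet spaces.

\begin{theorem}\label{thm:renorm}
Let $E$ be a separable Banach space.
\begin{enumerate}
\item If $E$ has the Radon--Nikod\'ym property and $C[0,1]\oplus E$ has an equivalent norm with the WODP, then $E^*$ is isomorphic to a subspace of an $L^1$-space.
\item If $E$ is isomorphic to a quotient of $C[0,1]$, then $C[0,1]\oplus E$ has an equivalent norm with the WODP.
\end{enumerate}
For reflexive $E$, the sum $C[0,1]\oplus E$ therefore has an equivalent norm with the WODP if and only if $E$ is isomorphic to a quotient of $C[0,1]$.
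\end{theorem}

\begin{proof}
(1) Let $Y$ be the renormed sum and let $W$ be its first summand. Then $Y/W$ is isomorphic to $E$, and every ultrapower of $W^*$ is isomorphic to an $L^1$-space. Apply Theorem~\ref{thm:obstruction}.

(2) Let $E$ be isomorphic to $C[0,1]/N$. Let $\Delta$ be the Cantor set, let $M=C(\Delta,C[0,1])$, and let $\tilde N\subset M$ consist of the constant functions with values in $N$. Put $Y=M/\tilde N$, with quotient map $q$. The space $M$ is the direct sum of the constants and of the functions vanishing at a fixed point of $\Delta$. The latter subspace is isomorphic to $C[0,1]$ by Milutin's theorem. Hence $Y$ is isomorphic to $C[0,1]\oplus E$.

We check that $Y$ has the WODP. Let $x_1,\dots,x_n$, $x'$, $\eps$ and $S$ be as in Definition~\ref{def:wodp}. Choose $f,g\in B_M$ with $qf\in S$ and $\|qg-x'\|<\eps$. Choose locally constant $f_i\in M$ with $\|qf_i-x_i\|<\eps/2$. Partition $\Delta$ into finitely many clopen sets $\Delta_s$ on which all $f_i$ are constant.

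For any $m$ there are homeomorphic embeddings $\sigma_1,\dots,\sigma_m\colon\Delta\to\Delta$ with pairwise disjoint clopen ranges such that $\sigma_k(\Delta_s)\subset\Delta_s$ for all $k$ and $s$. Let $h_k\in B_M$ be equal to $g\circ\sigma_k^{-1}$ on $\sigma_k(\Delta)$ and to $f$ elsewhere. Then $\|m^{-1}\sum_kh_k-f\|\leq2/m$. For large $m$ we can thus fix $k$ with $x:=qh_k\in S$.

The contraction $u\mapsto u\circ\sigma_k$ on $M$ fixes the constants and the $f_i$, and it maps $h_k$ to $g$. It induces a contraction $T$ on $Y$ with $\|Tx_i-x_i\|<\eps$ and $\|Tx-x'\|<\eps$.

Finally, let $E$ be reflexive, and suppose that $E^*$ embeds into an $L^1$-space. Being separable, $E^*$ embeds into $L^1[0,1]\subset C[0,1]^*$. A reflexive subspace of a dual space is weak$^*$ closed, so $E$ is isomorphic to a quotient of $C[0,1]$. Together with (1) and (2), this proves the last assertion.
\end{proof}

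\begin{corollary}\label{cor:renorm}
The space $D$ is not isomorphic to a space with the WODP. For $1\leq p<\infty$, the space $C[0,1]\oplus\ell^p$ is isomorphic to a space with the WODP if and only if $p\geq2$.
\end{corollary}

\begin{proof}
Subspaces of $L^1$-spaces have cotype $2$. The space $E_0^*$, which contains every $\ell^\infty_n$, and the duals of $\ell^p$ for $p<2$ do not. So Theorem~\ref{thm:renorm}(1) gives the negative assertions. For $2\leq p<\infty$ the dual of $\ell^p$ embeds into $L^1[0,1]$, so $\ell^p$ is isomorphic to a quotient of $C[0,1]$ and Theorem~\ref{thm:renorm}(2) applies.
\end{proof}

In its own norm, $D$ is as far from the WODP as a Daugavet space can be.

\begin{theorem}\label{thm:three}
Every Daugavet space has the WODP with constant $3$. The space $D$ does not have the WODP with any constant $\lambda<3$.
\end{theorem}

\begin{proof}
Let $X\in\DPr$ and $0<\eta<1$. By Theorem~\ref{thm:char}(3) and the Hahn--Banach theorem, there are $x\in S$ and $x^*\in X^*$ with $x^*(x_i)=0$ for all $i$, $x^*(x)=1$ and $\|x^*\|\leq(1-\eta)^{-1}$. The operator $Tz=z+x^*(z)(x'-x)$ fixes the $x_i$, maps $x$ to $x'$, and has norm at most $1+2(1-\eta)^{-1}$. This proves the first assertion.

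For the second, fix $m\in\mathbb N$. Let $e_0,\dots,e_m$ be the canonical basis of $\R^{m+1}$, with coordinate functionals $e_i^*$. Let $Q$ be a symmetric rational polytope in $\operatorname{span}(e_1,\dots,e_m)$ lying between the Euclidean balls of radii $1/4$ and $1/2$. Let $G$ be the summand of $E_0$ whose unit ball is the convex hull of $Q$, $\pm e_0$ and $\pm(e_0+e_i)$, $1\leq i\leq m$. Then $e_0$ is a vertex of $B_G$ and $\|e_0^*\|=1$. Moreover,
\begin{equation}\label{eq:G}
\Big\|\sum_{i=1}^mt_ie_i\Big\|\leq4\Big(\sum_{i=1}^mt_i^2\Big)^{1/2},\qquad
\Big\|\sum_{i=1}^m\pm e_i^*\Big\|\leq\sqrt m,\qquad
\|2e_i^*-e_0^*\|\leq1\quad(1\leq i\leq m).
\end{equation}

Suppose that $D$ has the WODP with constant $\lambda$, and let $\eps>0$. By \eqref{eq:slice} there are $h\in B_D$ and an operator $T$ with $\|T\|\leq\lambda+\eps$ and
\[
\|Ph-e_0\|<\eps,\qquad\|Th+\iota e_0\|<\eps,\qquad\|T\iota e_i-\iota e_i\|<\eps\quad(1\leq i\leq m).
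\]
Apply Lemma~\ref{lem:XE}(d) to $\Phi=\Pi PT\colon D\to G$, and put $a_i=j\iota e_i$. The element $(e_0+e_i,jh)$ lies in the unit ball of $E_0\oplus_\infty A$, and
\[
V(e_0+e_i,jh)=\Phi h+\Phi\iota e_i+V(e_0-Ph,0)-V(0,a_i).
\]
The first two terms on the right are within $\eps$ of $-e_0$ and $e_i$, respectively. Evaluating $2e_i^*-e_0^*$ gives
\begin{equation}\label{eq:three}
\|T\|\geq3-2\eps-\eps\|T\|-\langle2e_i^*-e_0^*,V(0,a_i)\rangle.
\end{equation}

The last term is small on average. To see this, write $A=C(\Omega)$. By \eqref{eq:G}, we have $\sum_ia_i(\omega)^2\leq16$ for all $\omega\in\Omega$. Represent the functionals $\nu_i=\langle e_i^*,V(0,\cdot)\rangle$, $1\le i\le m$, by densities $g_i$ with respect to one positive measure $\nu$ on $\Omega$. Khintchine's inequality and \eqref{eq:G} yield
\[
\Big|\sum_{i=1}^m\nu_i(a_i)\Big|\leq4\int\Big(\sum_{i=1}^mg_i^2\Big)^{1/2}d\nu
\leq4\sqrt2\,\max_\pm\Big\|\sum_{i=1}^m\pm\nu_i\Big\|\leq4\sqrt{2m}\,\|T\|.
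\]
Also $\|V(0,\sum_ia_i)\|\leq4\sqrt m\,\|T\|$. Since $8\sqrt2+4<16$, averaging \eqref{eq:three} over $i$ gives
\[
(\lambda+\eps)\Big(1+\eps+\frac{16}{\sqrt m}\Big)\geq3-2\eps.
\]
Letting $\eps\to0$ and $m\to\infty$, we obtain $\lambda\geq3$.
\end{proof}

\section{Projective tensor products}

We identify $(Z\pten Y)^*$ with the space of operators from $Z$ to $Y^*$. Every slice of $B_{Z\pten Y}$ contains an elementary tensor $z\otimes y$ with $z\in B_Z$ and $y\in B_Y$. The following condition involves only the space $Y$.

\begin{definition}\label{def:flex}
A closed subspace $H\subset Y^*$ is \emph{flexible} if the following holds. For all $y_1^*,\dots,y_n^*\in H$, $y_1,\dots,y_n\in Y$, $\eps>0$ and every slice $S$ of $B_Y$, there are a $1$-injective space $A$, contractions
\[
j\colon H\to A,\qquad V\colon H\oplus_\infty A\to Y^*,
\]
and points $a\in B_A$, $h\in S$ such that
\begin{enumerate}
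\item $|\langle V(y_i^*,jy_i^*)-y_i^*,y_k\rangle|<\eps$ for all $i,k$,
\item $\langle V(0,a),h\rangle>1-\eps$.
\end{enumerate}
\end{definition}

For example, if $Y=L^1[0,1]$, then one can take $A=Y^*$, the inclusion $j$, and $V(y^*,a)=a$.

\begin{theorem}\label{thm:test}
Let $Y\neq\{0\}$ be a Banach space. Then $Z\pten Y\in\DPr$ for every $Z\in\DPr$ if and only if $Y^*$ is flexible. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $D\pten Y\in\DPr$.
\item Every finite-dimensional subspace of $Y^*$ is flexible.
\item $Z\pten Y\in\DPr$ whenever $Z\in\DPr$ and at least one of $Y$, $Z$ has the MAP.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(1)$ holds because $D$ has the MAP.

\emph{Necessity of flexibility.} We treat two cases together. In the first, $H=Y^*$ and $Z\pten Y\in\DPr$ for every $Z\in\DPr$. In the second, $H\subset Y^*$ is finite-dimensional and (1) holds. Let $y_i^*$, $y_k$, $\eps$ and $S$ be as in Definition~\ref{def:flex}, and fix a rational number $0<\delta<1$.

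In the first case put $Q=B_H$. In the second, fix a basis of $H$ and choose a symmetric rational polytope $Q$ with $B_H\subset Q\subset(1+\delta)B_H$. Let $G$ be $H\oplus\R$ with the unit ball
\[
\operatorname{conv}\big((Q\times[-1,1])\cup\{\pm v\}\big),\qquad v:=(0,1+\delta).
\]
The last coordinate strongly exposes $v$, and $\|v-(0,1)\|\leq\delta$. The formal identity $H\oplus_\infty\R\to G$ is a contraction. So is the map $b\colon G\to Y^*$ given by $b(y^*,t)=y^*/(1+\delta)$.

In the first case let $E=G$ and $\Pi=\Id$. In the second let $E=E_0$, which has $G$ as a summand with projection $\Pi$. In both cases $v$ is strongly exposed in $B_E$ and $X_E\pten Y\in\DPr$. Consider the contraction $\Phi=b\Pi P\colon X_E\to Y^*$.

By \eqref{eq:slice} there are norm-one functionals $\xi\in X_E^*$, $\eta\in Y^*$ and $0<\alpha<1$ such that, for $f\in B_{X_E}$ and $h\in B_Y$,
\[
\xi(f)>\alpha\ \Longrightarrow\ \|Pf-v\|<\delta,\qquad\qquad\eta(h)>\alpha\ \Longrightarrow\ h\in S.
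\]
Let $F$ be the span of the tensors $\iota(y_i^*,0)\otimes y_k$. Apply Theorem~\ref{thm:char}(3) to the slice on which $\xi\otimes\eta>\alpha$. We get $f\in B_{X_E}$ and $h\in B_Y$ with $\xi(f)\eta(h)>\alpha$ and
\[
\|u+t\,f\otimes h\|\geq(1-\delta)(\|u\|+|t|)\qquad(u\in F,\ t\in\R).
\]
After changing the signs of both $f$ and $h$ if necessary, we have $\|Pf-v\|<\delta$ and $h\in S$. The Hahn--Banach theorem gives a contraction $\Phi'\colon X_E\to Y^*$ which, as a functional, agrees with $(1-\delta)\Phi$ on $F$ and satisfies $\langle\Phi'f,h\rangle=1-\delta$.

By Lemma~\ref{lem:XE}(d) we can write $\Phi'g=V'(Pg,j'g)$, with a $1$-injective space $A'$ and contractions $j'$, $V'$. Put $A=\R\oplus_\infty A'$ and
\[
V\big(y^*,(t,a')\big):=V'\big((y^*,t),a'\big),\qquad jy^*:=\big(0,j'\iota(y^*,0)\big),\qquad a:=(1,j'f).
\]
Then $V$ and $j$ are contractions, and $V(y^*,jy^*)=\Phi'\iota(y^*,0)$. Hence
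\[
\langle V(y_i^*,jy_i^*),y_k\rangle=\frac{1-\delta}{1+\delta}\,y_i^*(y_k).
\]
Furthermore, $\|V(0,a)-\Phi'f\|\leq\|(0,1)-Pf\|\leq2\delta$, so $\langle V(0,a),h\rangle\geq1-3\delta$. Taking $\delta$ small, we see that $H$ is flexible.

\emph{Sufficiency of flexibility.} Let $Z\in\DPr$. Suppose either that $Y^*$ is flexible, or that (2) holds and one of $Y$, $Z$ has the MAP. By density, it suffices to verify Theorem~\ref{thm:char}(2) for a finite sum $u=\sum_{i=1}^nz_i\otimes y_i$ of norm one. Fix $0<\eps<1/2$ and a slice $\Sigma=\{w\in B_{Z\pten Y}:\Psi(w)>\alpha\}$.

Choose a contraction $\Phi\colon Z\to Y^*$ with $\langle\Phi,u\rangle>1-\eps$. Under the MAP we may take $\Phi$ of finite rank, by replacing it with $\Phi R$ or $R^*\Phi$ for a suitable finite-rank contraction $R$. In either case the range of $\Phi$ lies in a flexible subspace $H$.

Pick $z_0\in B_Z$ and $y_0\in B_Y$ with $z_0\otimes y_0\in\Sigma$. Apply flexibility to the functionals $\Phi z_i$, the vectors $y_i$ and the slice $\{y\in B_Y:\Psi(z_0\otimes y)>\alpha\}$. We obtain $A,j,V,a,h$ with $z_0\otimes h\in\Sigma$ and
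\[
\sum_{i=1}^n\langle V(\Phi z_i,j\Phi z_i),y_i\rangle>1-\eps,\qquad\langle V(0,a),h\rangle>1-\eps.
\]
Now $\{z\in B_Z:\Psi(z\otimes h)>\alpha\}$ is a slice of $B_Z$. By Theorem~\ref{thm:char}(3) it contains a point $z'$ such that $\|z+tz'\|\geq(1-\eps)(\|z\|+|t|)$ for $z\in\operatorname{span}(z_1,\dots,z_n)$ and $t\in\R$. Thus the operator $z+tz'\mapsto j\Phi z+ta$ has norm at most $(1-\eps)^{-1}$. It extends to an operator $U\colon Z\to A$ with the same bound.

Define $\Phi'z:=V(\Phi z,Uz)$. Then $\|\Phi'\|\leq(1-\eps)^{-1}$, $\langle\Phi',u\rangle>1-\eps$, and
\[
\langle\Phi'z',h\rangle=2\langle V(0,a),h\rangle-\langle V(-\Phi z',a),h\rangle>1-2\eps.
\]
Hence $z'\otimes h\in\Sigma$ satisfies $\|u+z'\otimes h\|\geq(1-\eps)(2-3\eps)$. Therefore $Z\pten Y\in\DPr$.
\end{proof}

Flexibility has a strong isomorphic consequence. We recall the Bessaga--Pe\l czy\'nski theorems. The space $Y$ contains no complemented copy of $\ell^1$ if and only if $Y^*$ contains no copy of $c_0$. In that case every series $\sum y_n^*$ in $Y^*$ with $\sup_N\max_\pm\|\sum_{n\leq N}\pm y_n^*\|<\infty$ converges. We also need that every $M$-projection on $Y^*$ is the adjoint of an $L$-projection on $Y$ \cite[Theorem~I.1.9]{HWW}. Here $M$- and $L$-projections are those associated with decompositions into an $\ell^\infty$-sum and an $\ell^1$-sum, respectively.

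\begin{lemma}\label{lem:rigid}
Suppose that $Y^*$ contains no copy of $c_0$ and that $Y$ has no one-dimensional $L$-summand. Let $A$ be $1$-injective, and let $j\colon Y^*\to A$ and $V\colon Y^*\oplus_\infty A\to Y^*$ be contractions with $V(y^*,jy^*)=y^*$ for all $y^*$. Then $V(y^*,a)=y^*$ for all $y^*$ and $a$.
\end{lemma}

\begin{proof}
Write $V(y^*,a)=Ry^*+Ma$, so that $Mj=\Id-R$. Applying $V$ repeatedly, we obtain
\begin{equation}\label{eq:iter}
\Big\|R^Ny^*+\sum_{n=0}^{N-1}R^nMa_n\Big\|\leq1\qquad(y^*\in B_{Y^*},\ a_n\in B_A).
\end{equation}
As $Y^*$ contains no copy of $c_0$, the series $M_\infty(a_n):=\sum_{n\geq0}R^nMa_n$ converges for every bounded sequence $(a_n)$. It defines a contraction $M_\infty\colon\ell^\infty(A)\to Y^*$. Put $Jy^*=(jy^*,jy^*,\dots)$ and $\Theta=M_\infty J$.

Since $\sum_{n<N}R^nMj=\Id-R^N$, the powers $R^N$ converge pointwise to $\Id-\Theta$. Hence $\Id-\Theta$ is a projection, and \eqref{eq:iter} gives
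\begin{equation}\label{eq:limit}
\|(\Id-\Theta)y^*+M_\infty\mathbf a\|\leq\max(\|y^*\|,\|\mathbf a\|)\qquad(y^*\in Y^*,\ \mathbf a\in\ell^\infty(A)).
\end{equation}
Taking $\mathbf a=Jz^*$ with $z^*\in Y^*$, we see that $\Theta$ is an $M$-projection.

The identity of $\Theta(Y^*)$ factors through the $1$-injective space $\ell^\infty(A)$ by the contractions $J$ and $\Theta M_\infty$. So $\Theta(Y^*)$ is $1$-injective, and hence isometric to a $C(K)$-space. It contains no copy of $c_0$, so it is isometric to $\ell^\infty_k$ for some $k\geq0$. If $k\geq1$, then $Y^*$ has a one-dimensional $M$-summand, and $Y$ has a one-dimensional $L$-summand. This is excluded, so $\Theta=0$.

Now \eqref{eq:limit} with $\mathbf a=(a,0,0,\dots)$ gives $\|y^*+Ma\|\leq1$ for all $y^*\in B_{Y^*}$ and $a\in B_A$. Therefore $M=0$ and $R=\Id$.
\end{proof}

\begin{theorem}\label{thm:l1}
Let $Y\neq\{0\}$ be a Banach space without a complemented copy of $\ell^1$. Then $D\pten Y\in\DPr$ if and only if $Y$ is isometric to $\ell^1_n$ for some $n\in\mathbb N$.
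\end{theorem}

\begin{proof}
The space $D\pten\ell^1_n$ is an $\ell^1$-sum of $n$ copies of $D$, so it has the Daugavet property \cite{Woj}.

Conversely, let $D\pten Y\in\DPr$. Split off one-dimensional $L$-summands from $Y$ for as long as possible. This process stops. Otherwise it would produce norm-one functionals $y_n^*$ with $\sum_n|y_n^*(y)|\leq\|y\|$ for all $y$, and $Y^*$ would contain $c_0$. Thus $Y=\ell^1_n\oplus_1Y'$ for some $n\geq0$, where $Y'$ has no one-dimensional $L$-summand.

Assume that $Y'\neq\{0\}$. The space $D\pten Y'$ is an $L$-summand of $D\pten Y$ and so inherits the Daugavet property, as one sees by extending rank-one operators by zero. Replacing $Y$ by $Y'$, we may assume that $Y$ satisfies the hypotheses of Lemma~\ref{lem:rigid}. We will reach a contradiction by finding $c_0$ in $Y^*$.

Consider the triples $\gamma=(H,F,\eps)$, where $H\subset Y^*$ and $F\subset Y$ are finite-dimensional subspaces and $\eps>0$. Direct them by increasing $H$, $F$ and decreasing $\eps$, and let $\mathcal U$ be an ultrafilter refining this order. By Theorem~\ref{thm:test}, each $H$ is flexible. Applying Definition~\ref{def:flex} to bases of $H$ and $F$, we get $1$-injective spaces $A_\gamma$, contractions $j_\gamma$, $V_\gamma$ and points $a_\gamma\in B_{A_\gamma}$ with $\|V_\gamma(0,a_\gamma)\|>1/2$ and
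\[
|\langle V_\gamma(y^*,j_\gamma y^*)-y^*,y\rangle|\leq\eps\|y^*\|\|y\|\qquad(y^*\in H,\ y\in F).
\]
Extend each $j_\gamma$ to a contraction on $Y^*$, and define
\[
A:=\Big(\sum_\gamma A_\gamma\Big)_{\ell^\infty},\qquad jy^*:=(j_\gamma y^*)_\gamma,\qquad V\big(y^*,(b_\gamma)\big):=w^*\text{-}\lim_{\mathcal U}V_\gamma(y^*,b_\gamma).
\]
The limit makes sense because every $y^*$ eventually belongs to $H$. The maps $j$ and $V$ are contractions, and $V(y^*,jy^*)=y^*$. Lemma~\ref{lem:rigid} yields
\begin{equation}\label{eq:wlim}
w^*\text{-}\lim_{\mathcal U}V_\gamma(y^*,0)=y^*\qquad(y^*\in Y^*).
\end{equation}

We now construct $y_n\in B_Y$ and $y_{n,1}^*,\dots,y_{n,n}^*\in Y^*$ inductively so that
\begin{equation}\label{eq:c0}
\max_\pm\Big\|\sum_{i=1}^n\pm y_{n,i}^*\Big\|\leq1,\qquad y_{n,i}^*(y_i)>\tfrac12\quad(i\leq n).
\end{equation}
For $n=0$ there is nothing to choose. Given stage $n$, use \eqref{eq:wlim} to find $\gamma=(H,F,\eps)$ such that $y_{n,i}^*\in H$ and $\langle V_\gamma(y_{n,i}^*,0),y_i\rangle>1/2$ for all $i\leq n$. Put
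\[
y_{n+1,i}^*:=V_\gamma(y_{n,i}^*,0)\quad(i\leq n),\qquad y_{n+1,n+1}^*:=V_\gamma(0,a_\gamma),
\]
and choose $y_{n+1}\in B_Y$ with $y_{n+1,n+1}^*(y_{n+1})>1/2$. Since $V_\gamma$ is a contraction on $H\oplus_\infty A_\gamma$, condition \eqref{eq:c0} holds for $n+1$.

Let $y_i^*$ be the weak$^*$ limit of $(y_{n,i}^*)_{n\geq i}$ along a fixed free ultrafilter on $\mathbb N$. Then $\|y_i^*\|\geq1/2$ for all $i$, while $\|\sum_{i\leq N}\pm y_i^*\|\leq1$ for all $N$ and all signs. This is impossible, as $Y^*$ contains no copy of $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1), (2) and (4) are contained in Corollary~\ref{cor:renorm}, Theorem~\ref{thm:three} and Theorem~\ref{thm:test}. The first assertion of (3) follows from Theorem~\ref{thm:l1}. The duals of $C[0,1]$ and of $C[0,1]\oplus E_0$ are weakly sequentially complete, so they contain no copy of $c_0$. Hence no space isomorphic to $C[0,1]$ or to $D$ contains a complemented copy of $\ell^1$.
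\end{proof}

Two questions remain open. In Theorem~\ref{thm:main}(3) the norm of one factor is arbitrary, but the other factor keeps the norm of $D$. We do not know whether there is a Daugavet space whose projective tensor square fails the Daugavet property for all equivalent norms on both factors. Nor do we know whether every Daugavet space has a subspace isomorphic to a space with the WODP. The space $D$ does have one, since it contains $C[0,1]$.

\end{document}
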